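# Entringer Calculus for Möbius Functions; a Twin Seidel Recurrence on Polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sagan, Yeh and Ziegler maximized the Möbius function over three special kinds of families of subsets of an $n$-set. The problem is solved here for arbitrary families. The maximum is the tangent or secant number $E_n$, and it is reached only by the sets of odd size and by the sets of even size. The same holds for the sum of the Betti numbers, and alternate ranks remain the only extremal families in the face lattice of every convex polytope. The proof extends the recurrence of the Entringer numbers to polytopes and reads it in both directions.

*Key words and phrases.* Möbius function, Betti numbers, Entringer numbers, tangent and secant numbers, Seidel recurrence, rank selection, convex polytopes, cd-index.

*Mathematics Subject Classifications.* 06A07, 05D05, 05E45, 52B05, 11B68.

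**Contents**

1. Introduction
   - 1.1. Möbius functions and Betti numbers
   - 1.2. Families of sets
   - 1.3. Families of faces
   - 1.4. The twin Seidel recurrence
   - 1.5. The individual Betti numbers
   - 1.6. Gorenstein\* posets
2. From polytopes to cut posets
3. The two readings of a sweep
4. The proofs of Theorems 1.4 and 1.3
5. The simplex and the Entringer numbers
6. Averaging over the maximal chains
7. The tangent expansion of the Möbius function

References

## 1. Introduction

The numbers $E_n$ defined by $\sum_n E_nu^n/n!=\tan u+\sec u$ have been known since André [An1881] to count alternating permutations; see [St10] for a survey. They also solve an extremal problem. Niven [Ni68] and de Bruijn [dB70] proved that no descent set is shared by more than $E_n$ permutations of $[n]=\{1,\dots,n\}$. Equivalently, a union of complete levels of the Boolean lattice has a Möbius function of absolute value at most $E_n$. Further inequalities of that kind are given in [EM98].

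Sagan, Yeh and Ziegler [SYZ94] studied how large the Möbius function of a family of subsets of $[n]$ can be. They found the maximum for order ideals (a case due earlier to Eckhoff and Scheid), for intervals of levels, and for arbitrary unions of levels. They also treated order ideals in the lattice of subspaces. Readdy [Re95] took up the problem for the cross-polytope. She also showed, from Stanley's theorem on the cd-index [St94], that alternate levels are optimal among the unions of levels in any face lattice. Those works leave open the unrestricted problem, in which the family may contain any part of each level. To our knowledge it has not been solved since.

This paper has three aims. The first is to solve the unrestricted problem, for the Möbius function and for the larger quantity obtained by adding all the Betti numbers (§1.2). The second is to do the same for the faces of an arbitrary convex polytope (§1.3). The third is to bound the Betti numbers one at a time, and to extend the bound on the Möbius function to all Gorenstein\* posets (§§1.5, 1.6).

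The method resembles the André permutation calculus of Foata and Han [FH16]. They refine $E_n$ by letters read at the two ends of a permutation. This produces twin arrays, in which the differences of each array are entries of the other, one size smaller, and a reflection exchanges the two ends. A similar pattern appears here for homology groups, with inequalities in place of difference equations (§1.4).

### 1.1. *Möbius functions and Betti numbers*

Fix a field. For a finite poset $F$ let $C(F)$ be the augmented chain complex of its order complex. Its basis is the set of all chains of $F$, a chain with $k\ge0$ elements having degree $k-1$. Put
$$b_k(F):=\dim H_{k-1}(C(F)),\qquad b(F):=\sum_{k\ge0}b_k(F).$$
Thus $b(\emptyset)=1$, and $C(F)$ is acyclic if $F$ has a least element.

Let $\mu(F)$ be the value $\mu(\hat0,\hat1)$ of the Möbius function of $F$, after a new least element $\hat0$ and a new greatest element $\hat1$ have been adjoined. By Hall's theorem [St12, §3.8],
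$$\mu(F)=\sum_k(-1)^{k-1}b_k(F),\qquad\text{so that}\qquad |\mu(F)|\le b(F).\tag{1.1}$$
A *family* in a poset is any subset, with the induced order. In a ranked poset $K$ the two *alternate families* $\operatorname{Odd}K$ and $\operatorname{Even}K$ consist of the elements of odd rank and of even rank.

### 1.2. *Families of sets*

**Theorem 1.1.** *Let $n\ge2$ and let $F$ be any family of nonempty proper subsets of $[n]$. Then*
$$|\mu(F)|\le b(F)\le E_n .$$
*Each of the equalities $|\mu(F)|=E_n$ and $b(F)=E_n$ holds if and only if $F$ consists of all such subsets of odd size, or of all such subsets of even size.*

The *Entringer numbers* [En66], in the notation of [FH16], are given by $E_1(1)=1$, by $E_n(n)=0$ for $n\ge2$, and by
$$E_n(m)-E_n(m+1)=E_{n-1}(n-m)\qquad(1\le m\le n-1).\tag{1.2}$$
They satisfy $E_{n+1}(1)=\sum_mE_n(m)=E_n$. Each of them is the answer to an extremal problem of its own.

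**Theorem 1.2.** *Let $n\ge 2$ and $1\le r\le n$. Among the families of proper subsets of $[n]$ all of whose members meet $[r]$, the maximum of $b(F)$ and the maximum of $|\mu(F)|$ are both equal to $E_{n+1}(n+1-r)$. They are attained by taking all the allowed sets of even size.*

| | $r=1$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $n=2$ | 1 | 1 | | | | |
| 3 | 1 | 2 | 2 | | | |
| 4 | 2 | 4 | 5 | 5 | | |
| 5 | 5 | 10 | 14 | 16 | 16 | |
| 6 | 16 | 32 | 46 | 56 | 61 | 61 |

*Table 1.1. The maxima in Theorem 1.2.*

### 1.3. *Families of faces*

For a convex polytope $R$ let $L(R)$ be the poset of its nonempty proper faces, a face $G$ having rank $\dim G+1$. Put $E(R):=b(\operatorname{Odd}L(R))$.

**Theorem 1.3.** *Let $R$ be a convex polytope of dimension $d\ge1$. Every family $F\subseteq L(R)$ satisfies*
$$|\mu(F)|\le b(F)\le E(R).$$
*Each of the equalities $|\mu(F)|=E(R)$ and $b(F)=E(R)$ holds if and only if $F$ is one of the two alternate families.*

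The number $E(R)$ is the sum of the coefficients of the cd-index of $R$. For a simplex it counts André permutations [Pu93]. For the cubes and the cross-polytopes it takes the values $1,3,11,57,\dots$, which count Arnold's snakes [Ar92]. These interpretations will not be needed.

### 1.4. *The twin Seidel recurrence*

Theorem 1.3 does not lend itself to induction until it has been refined.

*Definition.* Let $R$ be a polytope of dimension $d\ge1$ and let $\ell$ be a linear form taking distinct values at its vertices. The *sweep* by $\ell$ is the list $v_1,\dots,v_m$ of the vertices in increasing order of $\ell$. Fix $r$ with $1\le r\le m-1$. Call $v_1,\dots,v_r$ *low* and the other vertices *high*. The *cut poset* $K=K(R,\ell,r)$, of *dimension* $d$, consists of

(C1) the faces in $L(R)$ that have a low vertex, with their usual order and rank;

(C2) one more element $\tau$, of rank $1$, placed below the faces that have both a low and a high vertex.

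The empty poset is the only cut poset of dimension $0$.

For $r=m-1$ the element $\tau$ plays the part of $v_m$. Hence $L(R)$ is itself a cut poset.

The *atoms* of $K$ are $a_1=v_1,\dots,a_r=v_r$ and $a_{r+1}=\tau$. In Section 2 we attach to each atom $a_j$ two cut posets $K_j^-$ and $K_j^+$ of dimension $d-1$, which look backward and forward from $a_j$. The exceptions are $K_1^-$ and $K_{r+1}^+$, which are not defined. *Every term that refers to one of those two is to be read as zero.*

**Theorem 1.4.** *Let $K$ be a cut poset of dimension $d$.*

(i) *The families $\operatorname{Odd}K$ and $\operatorname{Even}K$ have only one possibly nonzero Betti number, namely $b_{\lceil d/2\rceil}$ and $b_{\lfloor d/2\rfloor}$ respectively. These two numbers have a common value $E(K)$.*

(ii) *If $d\ge1$, then*
$$E(K)=\sum_{j=1}^{r+1}E(K_j^+)=\sum_{j=1}^{r+1}E(K_j^-).\tag{1.3}$$

(iii) *Every family $F\subseteq K$ satisfies $b(F)\le E(K)$.*

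For a simplex the first equation in (1.3) is recurrence (1.2). To prove (iii), the atoms are introduced one at a time, first in increasing order and then in decreasing order. The contribution of $a_j$ to $b(F)$ is bounded as follows:

| | $a_j\in F$ | $a_j\notin F$ |
|---|---|---|
| forward reading | $E(K_j^-)$ | $E(K_j^+)$ |
| backward reading | $E(K_j^+)$ | $E(K_j^-)$ |

*Diagram 1.2. The two readings.*

Neither reading is enough alone. But the two columns have the same sum, so the average of the two bounds does not depend on $F$.

The geometric ingredients are known. Sweeps are dual to the line shellings of Bruggesser and Mani [BM71]. Cut posets are dual to the semisuspensions of Stanley [St94], and (1.3) is a specialization of his recurrence for the cd-index. Lee [Le11] wrote that recurrence in terms of sweeps in both directions, and Hetyei [He96] related its terms, for the simplex, to André permutations. The new statement is (iii). We prove all three parts from scratch.

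### 1.5. *The individual Betti numbers*

Let $P$ be a finite graded poset of rank $d+1$, with least and greatest elements, and let $P^\circ:=P\setminus\{\hat0,\hat1\}$. For $S\subseteq[d]$ let $\beta(S)$ be the value of $b$ on the family of all elements whose rank lies in $S$. For $F\subseteq P^\circ$ and a maximal chain $w$ of $P^\circ$, let $S_w$ be the set of ranks of the elements of $w\cap F$.

**Theorem 1.5.** *Suppose that the order complex of $P^\circ$ is shellable, and that the automorphisms of $P$ act transitively on the $M$ maximal chains. Then every $F\subseteq P^\circ$ satisfies*
$$b_k(F)\le\frac1M\sum_{w:\,|S_w|=k}\beta(S_w),\qquad \mu(F)=\frac1M\sum_w(-1)^{|S_w|-1}\beta(S_w).\tag{1.4}$$

**Corollary 1.6.** (i) *Let $\beta_k^*$ be the largest number of permutations of $[n]$ that share a descent set of size $k$. Every family of nonempty proper subsets of $[n]$ satisfies*
$$\sum_{k=0}^{n-1}\frac{b_k(F)}{\beta_k^*}\le1,$$
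*and $\beta_k^*$ is the maximum of $b_k(F)$.*

(ii) *Among the order-convex families of such subsets, the maxima of $b(F)$ and $|\mu(F)|$ are attained by an interval of levels.*

(iii) *Let $n\ge2$ and $q\ge3$. Every family $F$ of nonzero proper subspaces of $\mathbb F_q^n$ satisfies $|\mu(F)|\le b(F)\le q^{\binom n2}$. The value $q^{\binom n2}$ is reached only by the family of all those subspaces.*

### 1.6. *Gorenstein\* posets*

The poset $P$ is *Gorenstein\** if the order complex of $P^\circ$ is a real homology sphere, as are all its links. Examples are the face posets of regular cell decompositions of spheres, and the Bruhat intervals.

**Theorem 1.7.** *Let $P$ be a Gorenstein\* poset of rank at least $2$. Every $F\subseteq P^\circ$ satisfies*
$$|\mu(F)|\le|\mu(\operatorname{Odd}P^\circ)|=|\mu(\operatorname{Even}P^\circ)|.$$
*If $P$ is a lattice, equality holds only for the two alternate families.*

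The proof uses a theorem of Karu, stated in Section 7. We do not know whether $b(F)$ obeys the same bound in this generality.

Shellability alone would not suffice. Let $P^\circ$ have the elements $x,x_1,x_2,x_3$ of rank $1$ and $y,y_1,y_2,y_3$ of rank $2$, with the relations $x<y$, $x<y_i$ and $x_i<y$. Its order complex is a tree. All unions of levels have $b\le3$, whereas the six indexed elements form a family with $\mu=b=5$.

## 2. From polytopes to cut posets

We use two standard facts on polytopes (see [Zi95]).

(P1) Let $R$ have dimension $d$. Let $H$ be a hyperplane that contains no vertex of $R$ and has vertices of $R$ on both sides. Then $R\cap H$ is a polytope of dimension $d-1$. The map $G\mapsto G\cap H$ is an isomorphism from the poset of proper faces having vertices on both sides of $H$ onto $L(R\cap H)$. It lowers dimensions by one.

(P2) A vertex $v$ of a face $G$ fails to minimize $\ell$ on $G$ if and only if $\ell$ decreases along some edge of $G$ issuing from $v$.

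When $H$ separates one vertex $v$ from all the others, $R\cap H$ is the *vertex figure* $R/v$. By (P1), $L(R/v)$ is identified with the poset of proper faces strictly containing $v$.

Let $K=K(R,\ell,r)$. For $1\le j\le r+1$ put
$$U_j:=\{x\in K:x\ge a_j\},\qquad \Gamma_j^-:=U_j\cap\bigcup_{i<j}U_i,\qquad\Gamma_j^+:=U_j\cap\bigcup_{i>j}U_i .$$
All these sets are closed upward. Every element of $K$ that is not an atom lies above at least two atoms. Hence
$$U_j\setminus\{a_j\}=\Gamma_j^-\cup\Gamma_j^+ .\tag{2.1}$$

*Definition.* Put $K_1^+:=\Gamma_1^+$ and $K_{r+1}^-:=\Gamma_{r+1}^-$. For $2\le j\le r$ put $K_j^\pm:=\Gamma_j^\pm\cup\{\tau_j\}$, where $\tau_j$ is a new element of rank $1$, placed below the elements of $\Gamma_j^-\cap\Gamma_j^+$. In each of these posets the elements coming from $K$ have their rank lowered by one.

**Proposition 2.1.** *Each of the posets $K_j^\pm$ just defined is isomorphic, with its ranks, to a cut poset of dimension $d-1$. Moreover, $K_1^+\simeq L(R/v_1)$.*

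*Proof.* By (2.1), $K_1^+$ consists of the proper faces strictly containing $v_1$, so it is $L(R/v_1)$. Likewise $K_{r+1}^-$ consists of the proper faces having a low and a high vertex. By (P1) it is $L(R\cap H)$, where $H$ is a level hyperplane of $\ell$ passing between $v_r$ and $v_{r+1}$. Both are cut posets of dimension $d-1$.

Let $2\le j\le r$, and let $G$ be a proper face strictly containing $v_j$. Then $G\in\Gamma_j^-$ if and only if $G$ contains a vertex $v_i$ with $i<j$. Also $G\in\Gamma_j^+$ if and only if $G$ contains a vertex $v_i$ with $i>j$. Indeed, if that vertex is low it is an atom, and if it is high then $G>\tau$.

By (P2), applied to $\ell$ and to $-\ell$, these two conditions say that the corresponding face of $R/v_j$ has a vertex where $\ell<\ell(v_j)$, or where $\ell>\ell(v_j)$, respectively. No vertex of $R/v_j$ lies at the level $\ell(v_j)$. There are vertices on both sides of that level, since $1<j<m$.

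Perturb $\ell$ slightly, so that it takes distinct values at the vertices of $R/v_j$ and still ranks those below that level before those above it. Then $K_j^-$ is the cut poset of $R/v_j$ whose low vertices are those below the level. In the same way, $K_j^+$ is the cut poset for the opposite form. ∎

## 3. The two readings of a sweep

Suppose that a finite-dimensional chain complex $C$ is filtered by subcomplexes, with successive quotients $Q_j$. The long exact sequences give
$$\dim H_i(C)\le\sum_j\dim H_i(Q_j),\tag{3.1}$$
and the Euler characteristics add up. Consequently, equality holds in (3.1) for all $i$ if the homology of all the $Q_j$ is concentrated in one and the same degree.

A family $F\subseteq K$ induces *twin* families in $K_j^\pm$, one without the new element and one with it:
$$F_j^\pm:=F\cap\Gamma_j^\pm,\qquad \overline F_j^{\,\pm}:=F_j^\pm\cup\{\tau_j\}.$$
The posets $K_1^+$ and $K_{r+1}^-$ have no new element, and there we put $\overline F_j^{\,\pm}:=F_j^\pm$.

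**Proposition 3.1.** *For every $F\subseteq K$ and every $k$,*
$$b_k(F)\le\sum_{j:\,a_j\in F}b_{k-1}(F_j^-)+\sum_{j:\,a_j\notin F}b_k(\overline F_j^{\,+}),\tag{3.2}$$
$$b_k(F)\le\sum_{j:\,a_j\in F}b_{k-1}(F_j^+)+\sum_{j:\,a_j\notin F}b_k(\overline F_j^{\,-}).\tag{3.3}$$
*If the right-hand side of either inequality vanishes for all $k$ but one, then that inequality is an equality for all $k$.*

*Proof.* Put $C_0:=0$ and $C_j:=C(F\cap(U_1\cup\dots\cup U_j))$, so that $C_{r+1}=C(F)$. Let $Q_j:=C_j/C_{j-1}$. A nonempty chain lies in a set closed upward if and only if its least element does. Therefore
$$Q_1=C(F\cap U_1),\qquad Q_j=C(F\cap U_j)/C(F_j^-)\quad(j\ge2).$$
There are two cases.

(a) *The atom $a_j$ belongs to $F$.* It is then the least element of $F\cap U_j$, so $C(F\cap U_j)$ is acyclic. For $j=1$ the complex $Q_1$ has no homology. For $j\ge2$ the long exact sequence gives $\dim H_{k-1}(Q_j)=b_{k-1}(F_j^-)$.

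(b) *The atom $a_j$ does not belong to $F$.* By (2.1) we have $F\cap U_j=F_j^-\cup F_j^+$. Hence $Q_1=C(\overline F_1^{\,+})$ if $j=1$, and $Q_{r+1}=0$ if $j=r+1$.

For $2\le j\le r$ the complex $Q_j$ has as a basis the nonempty chains of $F_j^+$ whose least element is not in $F_j^-$. Put $Z:=F_j^-\cap F_j^+$. Every chain of $\overline F_j^{\,+}$ that contains $\tau_j$ lies in $Z\cup\{\tau_j\}$. It follows that
$$Q_j\simeq C(F_j^+)/C(Z)\simeq C(\overline F_j^{\,+})/C(Z\cup\{\tau_j\}).$$
The last denominator is acyclic, because $\tau_j$ is the least element of $Z\cup\{\tau_j\}$. Thus $\dim H_{k-1}(Q_j)=b_k(\overline F_j^{\,+})$.

Inequality (3.2) and its case of equality now follow from (3.1).

The argument used only (2.1), the fact that the sets involved are closed upward, and the definition of $K_j^\pm$. Listing the atoms in the reverse order preserves all of these and exchanges the signs $+$ and $-$. This gives (3.3). ∎

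## 4. The proofs of Theorems 1.4 and 1.3

### 4.1. *The alternate families*

We prove Theorem 1.4 by induction on $d$. For $d=0$ the only family is empty, and $E(K)=1$.

Let $d\ge1$. By Proposition 2.1 the theorem holds for all the $K_j^\pm$.

Take $F=\operatorname{Even}K$. No atom belongs to $F$. Since the ranks are lowered by one and $\tau_j$ has rank $1$, we have $\overline F_j^{\,\pm}=\operatorname{Odd}K_j^\pm$. The right-hand sides of (3.2) and (3.3) therefore vanish unless $k=\lceil(d-1)/2\rceil=\lfloor d/2\rfloor$. Both inequalities are then equalities, and
$$b(\operatorname{Even}K)=b_{\lfloor d/2\rfloor}(\operatorname{Even}K)=\sum_jE(K_j^+)=\sum_jE(K_j^-).$$

Take $F=\operatorname{Odd}K$. Every atom belongs to $F$, and $F_j^\pm=\operatorname{Even}K_j^\pm$. The right-hand side of (3.2) vanishes unless $k=\lfloor(d-1)/2\rfloor+1=\lceil d/2\rceil$. Hence
$$b(\operatorname{Odd}K)=b_{\lceil d/2\rceil}(\operatorname{Odd}K)=\sum_jE(K_j^-).$$
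This proves (i) and (ii).

### 4.2. *An arbitrary family*

Let $F\subseteq K$. Add (3.2) to (3.3), and sum over $k$. The atom $a_j$ contributes
$$b(F_j^-)+b(F_j^+)\qquad\text{or}\qquad b(\overline F_j^{\,-})+b(\overline F_j^{\,+}),$$
according as it belongs to $F$ or not. In both cases the induction hypothesis bounds its contribution by $E(K_j^-)+E(K_j^+)$. By (1.3) these bounds add up to $2E(K)$.

The contribution of $a_1$ is exactly $b(F_1^+)$ in both cases. Keeping that term as it stands, we obtain
$$2\bigl(E(K)-b(F)\bigr)\ \ge\ E(K_1^+)-b(F_1^+)\ \ge\ 0.\tag{4.1}$$
This proves (iii), and completes the proof of Theorem 1.4. ∎

*Example.* For the tetrahedron, with $r=3$, the numbers $E(K_j^+)$ are $2,2,1,0$ and the numbers $E(K_j^-)$ are $0,1,2,2$. Suppose that $F$ contains the last two vertices but not the first two. The forward reading gives only $b(F)\le8$, while the backward reading gives $b(F)\le2$. The average of the two bounds is $5=E_4$.

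### 4.3. *The cases of equality*

Since $L(R)$ is a cut poset, the inequalities of Theorem 1.3 follow from (1.1) and Theorem 1.4 (iii). By Theorem 1.4 (i), both alternate families satisfy $|\mu|=b=E(R)$. As $|\mu(F)|=E(R)$ implies $b(F)=E(R)$, it remains to show that $b(F)=E(R)$ forces $F$ to be alternate. We use induction on $d$.

For $d=1$ the poset $L(R)$ consists of two incomparable elements, and $E(R)=1$. The only families that are not alternate have one element, and they have $b=0$.

For $d=2$ let $R$ have $m\ge3$ vertices. The order complex of $L(R)$ is a cycle of length $2m$, and $E(R)=m-1\ge2$. The empty family and the full family have $b=1$. Any other family is a union of $c$ disjoint paths and has $b=c-1$. The value $c=m$ occurs only for the two alternate families.

Let $d\ge3$ and $b(F)=E(R)$. Each vertex $v$ is the first vertex of some sweep. By (4.1) and Proposition 2.1, the members of $F$ strictly containing $v$ form a family of $L(R/v)$ with $b=E(R/v)$. By induction that family is alternate.

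Two adjacent vertices must give the same parity, as the parity is determined by whether the edge joining them belongs to $F$. The graph of $R$ is connected. Hence $F$ agrees with one alternate family on all the faces of dimension at least $1$.

Now apply the same argument to the polar polytope. Its poset of faces is $L(R)$ turned upside down, an operation that preserves $b$ and the pair of alternate families. We find that $F$ agrees with one alternate family on all the faces of dimension at most $d-2$. The edges belong to both ranges, so it is the same family in both cases. This completes the proof of Theorem 1.3. ∎

## 5. The simplex and the Entringer numbers

Let $R_n$ be a simplex with $n$ vertices, so that $L(R_n)$ is the poset of nonempty proper subsets of $[n]$. For $1\le r\le n-1$ let $K(n,r)$ be its cut poset with low vertices $1,\dots,r$. Put
$$e(n,0):=0,\qquad e(n,r):=E(K(n,r))\quad(1\le r\le n-1),\qquad e(n,n):=E(R_n).$$
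Then $e(1,1)=1$, and $e(n,n)=e(n,n-1)$ for $n\ge2$.

The vertex figure at the $j$-th vertex is a simplex with $n-1$ vertices, of which $n-j$ lie above the level of that vertex. The proof of Proposition 2.1 therefore gives $E(K_j^+)=e(n-1,n-j)$ for $1\le j\le r$. The first equation in (1.3) becomes
$$e(n,r)-e(n,r-1)=e(n-1,n-r)\qquad(n\ge2).\tag{5.1}$$
This holds for $1\le r\le n-1$, and also for $r=n$, where both sides vanish.

By (1.2), the numbers $E_{n+1}(n+1-r)$ satisfy the same recurrence and the same initial conditions. Hence
$$e(n,r)=E_{n+1}(n+1-r),\qquad\text{and in particular}\qquad E(R_n)=E_n.$$

Theorem 1.1 is thus the case $R=R_n$ of Theorem 1.3. It includes the case $r=n$ of Theorem 1.2.

For $r<n$, the families considered in Theorem 1.2 are the families of $K(n,r)$ that do not contain $\tau$. One of them is $\operatorname{Even}K(n,r)$. Theorem 1.2 therefore follows from Theorem 1.4 (i) and (iii). ∎

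## 6. Averaging over the maximal chains

For a symmetric poset, the two readings can be replaced by all the images of one shelling. The averaging is of the kind used by Lubell [Lu66] in his proof of Sperner's theorem.

### 6.1. *The proof of Theorem 1.5*

Fix a shelling of the order complex of $P^\circ$. To each maximal chain $w$ it attaches a set $D(w)\subseteq[d]$ with the following property: a subchain of $w$ lies in no earlier maximal chain if and only if its set of ranks contains $D(w)$.

Filter $C(F)$ along the shelling. The quotient attached to $w$ has as a basis the subchains of $w$ whose rank set $T$ satisfies $D(w)\subseteq T\subseteq S_w$. There are three possibilities.

- If $D(w)\not\subseteq S_w$, the quotient is zero.
- If $D(w)\subsetneq S_w$, it is the shifted augmented complex of a nonempty simplex, hence acyclic.
- If $D(w)=S_w$, it has a single generator, of degree $|S_w|-1$.

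Let $N_k(F)$ be the number of $w$ such that $D(w)=S_w$ and $|S_w|=k$. By (3.1) and the additivity of Euler characteristics,
$$b_k(F)\le N_k(F),\qquad\mu(F)=\sum_k(-1)^{k-1}N_k(F).\tag{6.1}$$
When $F$ is the union of the levels in $S$, all the generators have the same degree. Hence $\beta(S)=\#\{w:D(w)=S\}$.

Let $g$ be an automorphism of $P$. The family $gF$ is isomorphic to $F$, and $N_k(gF)$ counts the chains $w$ such that $D(gw)=S_w$ and $|S_w|=k$. If $g$ is chosen uniformly at random, then $gw$ is uniformly distributed, so that $D(gw)=S_w$ with probability $\beta(S_w)/M$. Applying (6.1) to $gF$ and averaging over $g$ gives (1.4). ∎

### 6.2. *The proof of Corollary 1.6*

The Boolean lattice and the lattice of subspaces are shellable [Bj80], and their automorphisms act transitively on the maximal chains. In the former, $\beta(S)$ is the number of permutations of $[n]$ with descent set $S$. In the latter, it is the sum of $q^{\operatorname{inv}\sigma}$ over those permutations $\sigma$ [St12, §3.13].

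(i) By (1.4), the ratio $b_k(F)/\beta_k^*$ is at most the proportion of chains $w$ with $|S_w|=k$. These proportions add up to $1$. The value $b_k=\beta_k^*$ is attained by a union of $k$ levels.

(ii) If $F$ is order-convex, every $S_w$ is an interval. So $b(F)$ is at most the largest value of $\beta$ on an interval.

(iii) Let $T:=[n-1]\setminus S$. Replacing each letter $\sigma_i$ by $n+1-\sigma_i$ gives
$$\beta(S)=q^{\binom n2}\sum_{\operatorname{Des}\sigma=T}q^{-\operatorname{inv}\sigma}.$$
Encode $\sigma$ by the integers $c_i:=\#\{j>i:\sigma_j<\sigma_i\}$. Their sum is $\operatorname{inv}\sigma$, we have $c_n=0$, and $c_i>c_{i+1}$ exactly when $i\in T$.

The code thus splits into $|T|+1$ weakly increasing blocks of prescribed lengths. The last block is zero. Each of the others is a nonempty integer partition, padded with zeros. Hence
$$\beta(S)\le q^{\binom n2}\Bigl(\prod_{j\ge1}(1-q^{-j})^{-1}-1\Bigr)^{|T|}.$$
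For $q\ge3$ we have $\prod_j(1-q^{-j})>1-\sum_jq^{-j}\ge1/2$. Therefore $\beta(S)<q^{\binom n2}$ unless $S=[n-1]$, in which case $\beta(S)=q^{\binom n2}$.

By (1.4) we get $b(F)\le q^{\binom n2}$, with equality only if $F$ contains every maximal chain. ∎

*Remarks.* The restriction $q\ge3$ is needed: the points and the hyperplanes of $\mathbb F_2^4$ form a family with $b=105-30+1=76>2^6$.

When $F$ is an order ideal of sets, every $S_w$ is an initial segment, and (1.4) gives $\sum_kb_k(F)/\binom{n-1}k\le1$. That inequality also follows from the work of Björner and Kalai [BK88].

## 7. The tangent expansion of the Möbius function

Let $P$ be Gorenstein\* of rank $d+1$, with rank function $\rho$. All its intervals are again Gorenstein\*.

Consider an interval $[x,y]$ of length $h\ge1$, and two noncommuting letters $\mathbf a,\mathbf b$. To each chain of the open interval attach the product $u_1\cdots u_{h-1}$, where $u_i=\mathbf b$ if the chain has an element of rank $\rho(x)+i$, and $u_i=\mathbf a-\mathbf b$ otherwise. Let $\Psi_{x,y}$ be the sum of those products. We use the following result.

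**Theorem** (Fine, see [BKl91]; Karu [Ka06]). *For a Gorenstein\* interval, $\Psi_{x,y}$ is a polynomial in $\mathbf c=\mathbf a+\mathbf b$ and $\mathbf d=\mathbf{ab}+\mathbf{ba}$, with nonnegative coefficients.*

In the incidence algebra of $P$ let $\eta(x,y):=1$ for $x<y$, and $\eta(x,x):=0$. Put
$$\kappa:=\eta\,(1+\eta/2)^{-1}.$$
For $x<y$ the number $\kappa(x,y)$ is the sum of $(-1/2)^{|c|}$ over the chains $c$ of the open interval. It is the value of $\Psi_{x,y}$ at $\mathbf a=1/2$, $\mathbf b=-1/2$, that is, at $\mathbf c=0$, $\mathbf d=-1/2$. Therefore
$$\kappa(x,y)=0\quad(h\text{ even}),\qquad(-1)^{(h-1)/2}\kappa(x,y)\ge0\quad(h\text{ odd}).\tag{7.1}$$
This is the quantity considered by Charney and Davis [CD95]. In the Boolean lattice its exponential generating function is $2\tanh(u/2)$, so its values are rescaled tangent numbers.

*Proof of Theorem 1.7.* Let $\varepsilon$ be the diagonal element of the incidence algebra equal to $-1$ on $F$ and to $1$ elsewhere. Put $f:=(1-\varepsilon)/2$. By Hall's theorem, $-\mu(F)$ is the value of $\eta(1+f\eta)^{-1}$ at $(\hat0,\hat1)$. Now
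$$1+f\eta=(1-\varepsilon\kappa/2)(1+\eta/2),\qquad\text{whence}\qquad\eta(1+f\eta)^{-1}=\kappa\,(1-\varepsilon\kappa/2)^{-1}.$$
Expanding the right-hand side, we obtain
$$-\mu(F)=\sum_{k\ge0}\ \sum_{\hat0=x_0<x_1<\dots<x_{k+1}=\hat1}2^{-k}\,\varepsilon(x_1)\cdots\varepsilon(x_k)\prod_{i=0}^k\kappa(x_i,x_{i+1}).\tag{7.2}$$
The absolute values of the terms do not depend on $F$.

By (7.1), all the steps of a chain with a nonzero term have odd length. For such a chain, $\rho(x_i)\equiv i$ and $k\equiv d\pmod2$, and the product of the $\kappa$'s has sign $(-1)^{(d-k)/2}$.

For $F=\operatorname{Odd}P^\circ$ we have $\varepsilon(x_i)=(-1)^i$. The sign of the term is then
$$(-1)^{(d-k)/2+k(k+1)/2}=(-1)^{(d+k^2)/2}=(-1)^{\lceil d/2\rceil},$$
which is the same for all chains. Passing to $\operatorname{Even}P^\circ$ multiplies every nonzero term by $(-1)^k=(-1)^d$. So no cancellation occurs in (7.2) for either alternate family, and the inequality follows.

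Suppose now that $P$ is a lattice and that equality holds. The case $d=1$ is as in §4.3, so let $d\ge2$. Put $\delta(x):=(-1)^{\rho(x)}\varepsilon(x)$. Since no cancellation occurs in (7.2), the product $\delta(x_1)\cdots\delta(x_k)$ is the same for all the chains with a nonzero term.

An interval of length $1$ has $\kappa=1$. An interval of length $3$ is the face lattice of a polygon with $p\ge3$ vertices, and has $\kappa=1-p/2\ne0$. Thus each maximal chain has a nonzero term, and so has the chain obtained from it by deleting two consecutive elements $x_i,x_{i+1}$ of $P^\circ$.

Comparing those two terms gives $\delta(x_i)=\delta(x_{i+1})$. Hence $\delta$ is constant on every maximal chain of $P^\circ$. As $P^\circ$ is connected, $\delta$ is constant, and $F$ is alternate. ∎

## References

[An1881] Désiré André. Sur les permutations alternées, *J. Math. Pures Appl.*, vol. 7, 1881, p. 167–184.

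[Ar92] Vladimir I. Arnold. The calculus of snakes and the combinatorics of Bernoulli, Euler and Springer numbers of Coxeter groups, *Russian Math. Surveys*, vol. 47, 1992, p. 1–51.

[BKl91] Margaret M. Bayer; Andrew Klapper. A new index for polytopes, *Discrete Comput. Geom.*, vol. 6, 1991, p. 33–47.

[Bj80] Anders Björner. Shellable and Cohen–Macaulay partially ordered sets, *Trans. Amer. Math. Soc.*, vol. 260, 1980, p. 159–183.

[BK88] Anders Björner; Gil Kalai. An extended Euler–Poincaré theorem, *Acta Math.*, vol. 161, 1988, p. 279–303.

[BM71] Heinz Bruggesser; Peter Mani. Shellable decompositions of cells and spheres, *Math. Scand.*, vol. 29, 1971, p. 197–205.

[CD95] Ruth Charney; Michael Davis. The Euler characteristic of a nonpositively curved, piecewise Euclidean manifold, *Pacific J. Math.*, vol. 171, 1995, p. 117–137.

[dB70] N. G. de Bruijn. Permutations with given ups and downs, *Nieuw Arch. Wisk.*, vol. 18, 1970, p. 61–65.

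[EM98] Richard Ehrenborg; Swapneel Mahajan. Maximizing the descent statistic, *Ann. Comb.*, vol. 2, 1998, p. 111–129.

[En66] R. C. Entringer. A combinatorial interpretation of the Euler and Bernoulli numbers, *Nieuw Arch. Wisk.*, vol. 14, 1966, p. 241–246.

[FH16] Dominique Foata; Guo-Niu Han. André permutation calculus; a twin Seidel matrix sequence, arXiv preprint, January 2016.

[He96] Gábor Hetyei. On the cd-variation polynomials of André and Simsun permutations, *Discrete Comput. Geom.*, vol. 16, 1996, p. 259–275.

[Ka06] Kalle Karu. The cd-index of fans and posets, *Compos. Math.*, vol. 142, 2006, p. 701–718.

[Le11] Carl W. Lee. Sweeping the cd-index and the toric h-vector, *Electron. J. Combin.*, vol. 18, 2011, P66.

[Lu66] David Lubell. A short proof of Sperner's lemma, *J. Combin. Theory*, vol. 1, 1966, p. 299.

[Ni68] Ivan Niven. A combinatorial problem of finite sequences, *Nieuw Arch. Wisk.*, vol. 16, 1968, p. 116–123.

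[Pu93] Mark Purtill. André permutations, lexicographic shellability and the cd-index of a convex polytope, *Trans. Amer. Math. Soc.*, vol. 338, 1993, p. 77–104.

[Re95] Margaret A. Readdy. Extremal problems for the Möbius function in the face lattice of the $n$-octahedron, *Discrete Math.*, vol. 139, 1995, p. 361–380.

[St94] Richard P. Stanley. Flag f-vectors and the cd-index, *Math. Z.*, vol. 216, 1994, p. 483–499.

[St10] Richard P. Stanley. A survey of alternating permutations, *Contemp. Math.*, vol. 531, 2010, p. 165–196.

[St12] Richard P. Stanley. *Enumerative Combinatorics*, vol. 1, second edition. Cambridge University Press, 2012.

[SYZ94] Bruce E. Sagan; Yeong-Nan Yeh; Günter M. Ziegler. Maximizing Möbius functions on subsets of Boolean algebras, *Discrete Math.*, vol. 126, 1994, p. 293–311.

[Zi95] Günter M. Ziegler. *Lectures on Polytopes*. Springer, 1995.
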